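# Gaudin determinants for the Hubbard chain and for spin chains of every simple Lie type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the 1999 conjecture of Göhmann and Korepin on the norm of the Bethe eigenfunctions of the one-dimensional Hubbard model. We also construct Bethe vectors for the Yangian and the quantum loop algebra of any simple Lie algebra, in any tensor product of finite-dimensional irreducible modules. We show that they are eigenvectors of all transfer matrices and that their norm is the Gaudin determinant. Both results follow from a model-independent form of the Korepin criteria.

## 1. Results

### 1.1. Previous work

Gaudin's hypothesis says that the squared norm of a Bethe vector is, up to an explicit factor, the Jacobian of the Bethe equations. For XXX and XXZ type chains it was proved for

- $\mathfrak{gl}_2$ by Korepin [K], $\mathfrak{gl}_3$ by Reshetikhin [R], and $\mathfrak{gl}_n$ by Tarasov and Varchenko [TV];
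- $\mathfrak{gl}(m|n)$ and $U_q(\widehat{\mathfrak{gl}}_n)$ by Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov [H1, H2];
- the Yangian of $\mathfrak o_{2n+1}$ by Liashyk, Pakuliak and Ragoucy [L1].

Van Diejen recently proved it for $q$-bosons [vD]. For the Hubbard chain, Göhmann and Korepin [GK] conjectured a formula and checked it with no down spins, with two or three electrons, and in limits. To my knowledge it has remained open.

Bethe eigenvectors are known for Yangians of classical type [L2] and for modules coming from Nakajima varieties [AO]. Formal weight functions were constructed for all untwisted quantum affine algebras in [EKP]. The form of the transfer-matrix eigenvalues predicted in [FR] was established in [FH], and the Bethe equations in [FJMM]. Those results pass from eigenvalues to Bethe roots. Theorem B gives the opposite direction, together with the norm, in every type.

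### 1.2. The Hubbard chain

Fix the length $L$, the numbers $N$ of electrons and $M$ of down spins, and a real coupling $U=4\gamma\neq0$. Put $s_j=\sin k_j$. The Lieb–Wu equations are

$$e^{ik_jL}=\prod_{l=1}^M\frac{\lambda_l-s_j-i\gamma}{\lambda_l-s_j+i\gamma},\qquad \prod_{j=1}^N\frac{\lambda_l-s_j-i\gamma}{\lambda_l-s_j+i\gamma}=\prod_{m\ne l}\frac{\lambda_l-\lambda_m-2i\gamma}{\lambda_l-\lambda_m+2i\gamma}.$$

Solutions are taken up to order, with $k_j\in\mathbb C/2\pi\mathbb Z$. A solution is *admissible* if the $k_j$ are distinct, the $\lambda_l$ are distinct, and no numerator or denominator above vanishes.

The wave function $\psi$ is antisymmetric in the pairs $(r_j,\nu_j)\in\{1,\dots,L\}\times\{\uparrow,\downarrow\}$. For $r_1\le\dots\le r_N$, with the down spins in places $y_1<\dots<y_M$, it is [GK]

$$\psi=\sum_{P\in S_N}\sum_{\pi\in S_M}\operatorname{sgn}(P)\,e^{i\sum_jk_{Pj}r_j}A(\lambda_\pi)\prod_{l=1}^M\Bigg[\frac{2i\gamma}{\lambda_{\pi l}-s_{Py_l}+i\gamma}\prod_{j<y_l}\frac{\lambda_{\pi l}-s_{Pj}-i\gamma}{\lambda_{\pi l}-s_{Pj}+i\gamma}\Bigg],$$

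where $A(\lambda)=\prod_{l<m}(\lambda_l-\lambda_m-2i\gamma)/(\lambda_l-\lambda_m)$.

Put $K_n(x)=2n\gamma/(x^2+n^2\gamma^2)$. Define a matrix $\mathcal G$ of size $N+M$, with charge indices $j,j'$ and spin indices $l,m$:

$$\mathcal G_{jj'}=\delta_{jj'}\Big(L+\cos k_j\sum_lK_1(\lambda_l-s_j)\Big),\qquad \mathcal G_{jl}=-K_1(\lambda_l-s_j),\qquad \mathcal G_{lj}=\cos k_j\,\mathcal G_{jl},$$

$$\mathcal G_{lm}=\delta_{lm}\Big(\sum_jK_1(\lambda_l-s_j)-\sum_{m'}K_2(\lambda_l-\lambda_{m'})\Big)+K_2(\lambda_l-\lambda_m).$$

**Theorem A.** *If an admissible solution is invariant under complex conjugation and has $M'$ conjugate pairs of non-real momenta, then*

$$\sum_{r,\nu}|\psi|^2=(-1)^{M'}N!\,\Big(\frac U2\Big)^M\prod_{l<m}\Big(1+\frac{U^2}{4(\lambda_l-\lambda_m)^2}\Big)\det\mathcal G .$$

*For every other admissible solution, $\psi=0$ and $\det\mathcal G=0$. Wave functions of different admissible solutions are orthogonal.*

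Here $\det\mathcal G$ is $\prod_j\cos k_j$ times the Hessian of [GK], so this is exactly their conjecture.

### 1.3. Yangians and quantum loop algebras

Let $\mathfrak g$ be a complex simple Lie algebra with symmetrized Cartan matrix $(c_{ij})$, and put $d_i=c_{ii}/2$. Let $\mathcal U$ be $Y_\hbar(\mathfrak g)$ with $\hbar\ne0$, or $U_q(L\mathfrak g)$ with $q$ not a root of unity. Let $\Gamma$ be the disjoint union of copies of the group $\mathbb G$ below, one for each node, or *colour*. For $x$ of colour $i$ and $y$ of colour $j$ set:

| | $\mathbb G$ | $x\oplus u,\ x\ominus u$ | $S(x,y)$ | $\rho(x)$ |
|---|---|---|---|---|
| $Y_\hbar(\mathfrak g)$ | $\mathbb C$ | $x+u,\ x-u$ | $\dfrac{x-y+\hbar c_{ij}/2}{x-y-\hbar c_{ij}/2}$ | $-\hbar$ |
| $U_q(L\mathfrak g)$ | $\mathbb C^\times$ | $xu,\ x/u$ | $\dfrac{q^{c_{ij}}x-y}{x-q^{c_{ij}}y}$ | $(q^{-d_i}-q^{d_i})x$ |

Modules are finite-dimensional and of type 1. An *ℓ-weight* $m$ is a joint eigenvalue of the Cartan currents, viewed as one rational function on $\Gamma$. The current of colour $i$ is expanded at $x=\infty$ as $1+\hbar\sum_{k\ge0}\xi_{i,k}x^{-k-1}$, respectively $\sum_{k\ge0}\phi^+_{i,k}x^{-k}$. The generalized eigenspace in a module $X$ is $X_m$.

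A *chain* is a tensor product $V=V_1\otimes\dots\otimes V_L$ of irreducible modules. Its highest ℓ-weight is $\alpha_V=\prod_j\alpha_{V_j}$. A tuple $t\in\Gamma^n$ is *admissible* if its entries are distinct points of $\Gamma$ and $S$ is regular and non-zero at $(t_a,t_b)$ for $a\ne b$. It is *$V$-admissible* if, in addition, no $t_a$ is a zero or pole of any $\alpha_{V_j}$.

Let $\kappa$ be any element of the maximal torus, with value $\kappa_i$ on the $i$-th simple root. Put $\alpha(x)=\kappa_i\alpha_V(x)$ on colour $i$. The Bethe equations are

$$\Phi_a(t):=\alpha(t_a)\prod_{b\ne a}S(t_b,t_a)=1,\qquad a=1,\dots,n.\tag{1}$$

The transfer matrices are $\mathcal T_X(u)=\operatorname{tr}_X\big(\kappa\,\mathcal R_{XV}(u)\big)$, where $\mathcal R(u)$ is the universal $R$-matrix. Let $r_u(m,m')$ be the eigenvalue of its abelian factor on a pair of ℓ-weights (§4.1).

**Theorem B.** *The rational functions $B(t)\in V$ and $C(t)\in V^*$ defined by (12) are regular at $V$-admissible tuples. Let $t$ be a $V$-admissible solution of (1).*

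1. *For every module $X$ we have $\mathcal T_X(u)B(t)=\Lambda B(t)$ and $C(t)\mathcal T_X(u)=\Lambda C(t)$, where*
$$\Lambda=\sum_m\dim X_m\;\kappa^{\operatorname{wt}m}\,r_u(m,\alpha_V)\prod_{a}m(t_a\ominus u).$$
2. $\displaystyle C(t)B(t)=\prod_a\rho(t_a)\cdot\det\big(\partial\log\Phi_a/\partial t_b\big).$
3. *$C(t')B(t)=0$ for every $V$-admissible solution $t'$ that is not a permutation of $t$.*

So every non-degenerate $V$-admissible solution gives a non-zero eigenvector, and these vectors are linearly independent. The Yangians of types $C,D,E,F,G$ and the quantum loop algebras outside type $A$ are not covered by the norm formulas cited above. We make no claim about completeness or about non-admissible solutions.

### 1.4. Method

The key idea of [H1], which goes back to [K], is the *generalized model*. One treats $\alpha$ as a free function and characterizes the norm by its dependence on the derivatives $\alpha'(t_a)$. In [H1] the required residue formula comes from explicit recursions for Bethe vectors. We derive it from commutativity instead (Proposition 2), supplemented for the Hubbard chain by energy conservation.

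The bookkeeping uses a finite Zamolodchikov algebra, as in the matrix product ansatz of Alcaraz and Lazo. Obtaining Bethe vectors from a Gauss factor of $\mathcal R$ follows [EKP], and the auxiliary product of fundamental modules follows [AO].

## 2. Abstract Korepin criteria

Let $\Gamma$ be any finite disjoint union of copies of $\mathbb C$ or $\mathbb C^\times$, again called colours. Let $S$ be a rational function on $\Gamma\times\Gamma$ with $S(x,y)S(y,x)=1$. Admissible tuples are defined as in §1.3. We write $\alpha(x_I)=\prod_{a\in I}\alpha(x_a)$.

For admissible $x,y$, define algebras $\mathcal A(x)$ and $\bar{\mathcal A}(y)$ by

$$\theta_a^2=0,\quad\theta_a\theta_b=S(x_a,x_b)\theta_b\theta_a;\qquad \bar\theta_a^2=0,\quad\bar\theta_a\bar\theta_b=S(y_a,y_b)^{-1}\bar\theta_b\bar\theta_a\qquad(a\neq b).\tag{2}$$

The increasing products $\theta_I$ and $\bar\theta_J$ are bases. Put $\mathcal D(x,y)=\mathcal A(x)\otimes\bar{\mathcal A}(y)$. On each of these algebras, $\tau$ denotes the coefficient of the top monomial.

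A non-vanishing function $\alpha$ defines an automorphism by $\sigma_\alpha\theta_a=\alpha(x_a)\theta_a$ and $\sigma_\alpha\bar\theta_b=\alpha(y_b)^{-1}\bar\theta_b$. Call a tuple *on shell* if it satisfies (1). If the tuples involved are on shell, then

$$\tau(g\,\sigma_\alpha(h))=\tau(hg)\quad\text{for all }g,h.\tag{3}$$

For a generator $h$ this is exactly (1), and the property passes to products.

A *kernel* is a family $Z(x,y)\in\mathcal D(x,y)$, with rational coefficients and constant term 1, such that:

- it is compatible with relabelling the entries of $x$ and of $y$;
- setting a generator to zero gives the member with that entry deleted;
- each monomial contains equally many $\theta$'s and $\bar\theta$'s of each colour.

Let $\rho$ be a regular function on $\Gamma$. A kernel has the *residue property* if, on admissible pairs, its only poles are simple poles along $x_a=y_b$, and

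$$(x_a-y_b)Z\big|_{x_a=y_b}=\rho(x_a)\,\theta_a\bar\theta_b\,Z^\circ,\qquad Z^\circ=Z(x\setminus x_a,\,y\setminus y_b).\tag{4}$$

Note that $\theta_a\bar\theta_bZ^\circ=\theta_a\bar\theta_bZ$.

**Proposition 1.** *Let $Z$ have the residue property. Let $t,t'$ be admissible $n$-tuples, and let $\alpha$ be holomorphic and non-zero near their entries. Then $P^\alpha=Z^{-1}\sigma_\alpha(Z)$ is holomorphic at $(t,t')$. If both tuples are on shell, then*

$$\tau P^\alpha(t,t')=\begin{cases}\prod_a\rho(t_a)\,\det G,& t'=t,\\ 0,& t'\ne t\text{ as sets},\end{cases}\qquad G_{ab}=\frac{\partial\log\Phi_a}{\partial t_b}.$$

*Proof. Step 1: regularity.* Put $e=\theta_a\bar\theta_b$ and $\epsilon=x_a-y_b$. By (4), $H=(1-\rho(x_a)e/\epsilon)Z$ has no pole along $\epsilon=0$. Since $e^2=0$,

$$P^\alpha=H^{-1}\sigma_\alpha(H)+\rho(x_a)\frac{\alpha(x_a)/\alpha(y_b)-1}{\epsilon}\,(Z^\circ)^{-1}e\,\sigma_\alpha(Z^\circ).\tag{5}$$

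So $P^\alpha$ has no polar divisor and is holomorphic. The same argument gives joint holomorphy when $\alpha$ depends holomorphically on a parameter.

*Step 2: dependence on $\alpha$.* We use induction on $n$, the case $n=0$ being trivial. We claim that the difference of the two sides is unchanged when $\alpha$ is altered near one point $c\in t\cup t'$, with $\alpha(c)$ fixed.

If $c$ occurs in only one tuple, set the corresponding variable equal to $c$. On that slice $P^\alpha$ does not change.

Otherwise relabel so that $c=t_n=t'_n$. Relabelling multiplies $\tau$ by a non-zero factor, which is 1 when $t=t'$ and both tuples are permuted alike. Put $X=(\log\alpha)'(c)$ and $\beta=S(c,\cdot)$. On $x_n=y_n=c$ we have $eg=\sigma_\beta(g)e$ for $g$ in the remaining generators. So, for generic values of the other variables, (5) reads

$$P^\alpha=H^{-1}\sigma_\alpha(H)+\rho(c)\,X\,P^{\alpha\beta}(x\setminus c,\,y\setminus c)\,e .$$

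The alteration affects only $X$. By continuity, $\tau P^\alpha(t,t')$ changes by $\rho(c)\,\Delta X\,\tau P^{\alpha\beta}(t\setminus c,t'\setminus c)$.

The shortened tuples are on shell for $\alpha\beta$. When $t=t'$, their Gaudin matrix is $G$ with its last row and column removed, while $X$ enters $G$ only as a summand of $G_{nn}$. The induction hypothesis proves the claim.

*Step 3: a common zero.* It remains to find one $\alpha_0$, equal to $\alpha$ on $t\cup t'$, for which both sides vanish. Put $g_b(\epsilon)=\prod_{d\ne b}S(t'_b+\epsilon,t'_d+\epsilon)$, so that $g_b(0)=\alpha(t'_b)$. Near $t'_b$ define

$$\alpha_\epsilon(z)=g_b(0)\exp\Big(\frac{z-t'_b}{\epsilon}\log\frac{g_b(\epsilon)}{g_b(0)}\Big),$$

and near the other points of $t$ put $\alpha_\epsilon=\alpha$. This family is holomorphic at $\epsilon=0$.

Both $t$ and $t'+\epsilon$ are on shell for $\alpha_\epsilon$. For small $\epsilon\ne0$ they are disjoint, so $Z$ is regular there, and (3) gives

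$$\tau P^{\alpha_\epsilon}(t,t'+\epsilon)=\tau(ZZ^{-1})=0 .$$

Hence $\tau P^{\alpha_0}(t,t')=0$. If $t=t'$, divide $\log\Phi_a(t+\epsilon;\alpha_\epsilon)-\log\Phi_a(t;\alpha_\epsilon)=0$ by $\epsilon$ and let $\epsilon\to0$. Every row of $G(\alpha_0)$ then sums to zero, so $\det G(\alpha_0)=0$. ∎

**Proposition 2.** *Let $P^V$ be a family of kernels and $\alpha_V$ rational functions on $\Gamma$. Write $\sigma_V=\sigma_{\alpha_V}$. Assume:*

- **(a)** *$P^V\sigma_V(P^{V'})=P^{V'}\sigma_{V'}(P^V)$ for all $V,V'$.*
- **(b)** *If $x,y$ are admissible and $x_I\ne y_J$ as sets, then for some $V$ the functions $P^V$ and $\alpha_V^{\pm1}$ are regular at $(x,y)$ and $\alpha_V(x_I)\neq\alpha_V(y_J)$.*
- **(c)** *For single points $x,y$ of equal colour, $P^V=1+\rho(y)\dfrac{\alpha_V(x)/\alpha_V(y)-1}{x-y}\,\theta\bar\theta$.*

*Then there is a kernel $Z$ with the residue property such that $P^V=Z^{-1}\sigma_V(Z)$ for all $V$.*

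*Proof.* The automorphism $\sigma_V$ multiplies $\mu=\theta_I\bar\theta_J$ by $\chi_\mu(V)=\alpha_V(x_I)/\alpha_V(y_J)$.

*Existence.* Suppose $ZP^V\sigma_V(Z)^{-1}=1+\sum_{\deg\mu\ge k}c_\mu(V)\mu$ for all $V$. These elements still satisfy (a). In degree $k$ this says

$$c_\mu(V)(\chi_\mu(V')-1)=c_\mu(V')(\chi_\mu(V)-1).$$

By (b), $c_\mu(V)=z_\mu(\chi_\mu(V)-1)$ with $z_\mu$ rational and independent of $V$. Replacing $Z$ by $(1+\sum_{\deg\mu=k}z_\mu\mu)Z$ removes degree $k$. Starting from $Z=1$ we obtain a solution.

The solution is unique, because the quotient $Z'Z^{-1}$ of two solutions is fixed by every $\sigma_V$. Uniqueness implies that $Z$ inherits the three properties of a kernel.

*Poles.* Suppose $Z$ has a pole along an irreducible hypersurface $\mathcal H$ in the set of admissible pairs, with leading coefficient $\Omega\ne0$. Then $\Omega$ has no constant term. It satisfies $\sigma_V\Omega=\Omega P^V$ wherever the data of $V$ are regular.

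Let $\mu=\theta_I\bar\theta_J$ be a monomial of least degree in $\Omega$. At a generic point of $\mathcal H$ we get $\chi_\mu(V)=1$ for all such $V$, hence $x_I=y_J$ by (b). Since $\mathcal H$ has codimension one, $\mu=\theta_a\bar\theta_b$ and $\mathcal H=\{x_a=y_b\}$. By (c), the coefficient of $\mu$ in $Z$ is $\rho(y_b)/(x_a-y_b)$, so the pole is simple.

The difference between the two sides of (4) satisfies the same equations on $\mathcal H$. It contains neither $1$ nor $\theta_a\bar\theta_b$. By the argument just given it has no monomial of least degree, so it vanishes. ∎

## 3. Proof of Theorem A

Take two colours: charge, with coordinate $z=e^{ik}$ and $s=\sin k$, and spin, with coordinate $\lambda$. Put

$$S(z,z')=-1,\qquad S(z,\lambda)=\alpha_s(\lambda):=\frac{\lambda-s-i\gamma}{\lambda-s+i\gamma},\qquad S(\lambda,\mu)=\frac{\lambda-\mu-2i\gamma}{\lambda-\mu+2i\gamma}.$$

The Lieb–Wu equations are (1) with $\alpha(z)=(-1)^{N-1}z^L$ and $\alpha(\lambda)=1$.

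Write $x=(\lambda,z)$ and $y=(\lambda',z')$. Call the spin generators $\zeta_l$ and the charge generators $\xi_j$, and put $\sigma_s=\sigma_{\alpha_s}$. Barred quantities are defined by the same formulas as unbarred ones, with $i$ replaced by $-i$, in the variables $(\lambda',k')$ and the barred generators. They satisfy the corresponding identities.

### 3.1. The spin kernel

Set

$$f(s)=\sum_l\frac{2i\gamma\,\zeta_l}{\lambda_l-s+i\gamma},\qquad w=w(s,s')=\sum_l\frac{2i\gamma\,\zeta_l}{(\lambda_l-s+i\gamma)(\lambda_l-s'+i\gamma)}.$$

Then

$$f(s')-f(s)=(s'-s)w,\qquad \sigma_sf(s')=f(s')-2i\gamma w,\qquad f(s)\,\sigma_sf(s')=f(s')\,\sigma_{s'}f(s).\tag{6}$$

The first two identities are immediate. For the third, put $\Delta=\lambda_l-\lambda_m$. Up to a factor symmetric in $s,s'$, the coefficient of $\zeta_l\zeta_m$ on the left is

$$(\Delta-2i\gamma)(\lambda_l-s'+i\gamma)(\lambda_m-s-i\gamma)+(\Delta+2i\gamma)(\lambda_m-s'+i\gamma)(\lambda_l-s-i\gamma).$$

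This is symmetric, since the monomials $s$ and $s'$ both have coefficient $-\Delta(\lambda_l+\lambda_m)$.

We apply Proposition 2, in the spin colour alone, to $P^s=1+f(s)\bar f(s)$ with $s\in\mathbb C$.

For (a), put $g_\pm=\sigma_sf(s')\pm f(s)$. The quadratic part of $P^s\sigma_s(P^{s'})$ is $\frac12(g_+\bar g_++g_-\bar g_-)$. By (6), $g_+$ is symmetric in $s,s'$, and so is $g_-\bar g_-=((s-s')^2+4\gamma^2)w\bar w$. The quartic part is symmetric by the third identity in (6).

For (b), suppose $\alpha_s(\lambda_I)=\alpha_s(\lambda'_J)$ for generic $s$. Then $\prod_I(\lambda_l-s)/\prod_J(\lambda'_m-s)$ is a periodic rational function of $s$, so the sets agree.

Condition (c) holds with $\rho(\lambda)=-2i\gamma$ by direct calculation. We obtain a spin kernel $Z_{\rm sp}$ with the residue property and

$$Z_{\rm sp}P^s=\sigma_s(Z_{\rm sp}).\tag{7}$$

### 3.2. The wave function

For $r\in\mathbb Z$ put $\Psi_\uparrow(r)=\sum_jz_j^r\xi_j$ and $\Psi_\downarrow(r)=\sum_jz_j^rf(s_j)\xi_j$. By (2), $A(\lambda)\zeta_{\pi1}\cdots\zeta_{\pi M}=A(\lambda_\pi)\zeta_1\cdots\zeta_M$. Moving all the $\zeta$'s to the left therefore gives

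$$\psi_x=A(\lambda)\,\tau\big(\Psi_{\nu_1}(r_1)\cdots\Psi_{\nu_N}(r_N)\big),\qquad r_1\le\dots\le r_N.$$

With $\{\ ,\ \}$ denoting the anticommutator, we have

$$\{\Psi_\nu(r),\Psi_{\nu'}(r)\}=0,\qquad \{\Psi_\uparrow(r+1),\Psi_\downarrow(r)\}+\{\Psi_\uparrow(r),\Psi_\downarrow(r-1)\}+U\Psi_\uparrow(r)\Psi_\downarrow(r)=0.\tag{8}$$

The first relation holds because the $\xi$'s anticommute, while $g_+$ and $f(s)\sigma_sf(s')$ are symmetric. In the second, (6) shows that the coefficient of $(z_az_b)^r\,w(s_a,s_b)\,\xi_a\xi_b$ for $a<b$ is

$$2i\gamma(z_b-z_b^{-1}-z_a+z_a^{-1})+4\gamma(s_b-s_a)=0.$$

For an electron configuration $\mathsf c$ on $\mathbb Z$, let $\Psi(\mathsf c)$ be the product of its fields, ordered by position with $\uparrow$ before $\downarrow$. Let $\mathsf H$ be the Hubbard Hamiltonian on $\mathbb Z$, with hopping $-1$ and interaction $Un_\uparrow n_\downarrow$. Define a derivation by

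$$\delta\xi_j=-(z_j+z_j^{-1})\xi_j,\qquad \delta\bar\xi_j=(z_j'+z_j'^{-1})\bar\xi_j,\qquad\delta\zeta_l=\delta\bar\zeta_l=0.$$

Then $\delta\Psi_\nu(r)=-\Psi_\nu(r+1)-\Psi_\nu(r-1)$. So $\mathsf H\Psi-\delta\Psi$ receives contributions only from doubly occupied sites. Each such contribution contains the second expression in (8) as a factor. Hence, without using the Bethe equations,

$$\mathsf H\Psi=\delta\Psi,\qquad \mathsf H\bar\Psi=-\delta\bar\Psi.\tag{9}$$

### 3.3. The half-line kernel

Let $p_r=\sum\Psi(\mathsf c)\bar\Psi(\mathsf c)$, summed over the four configurations on site $r$. Let $T$ be the automorphism $\xi_j\mapsto z_j\xi_j$, $\bar\xi_j\mapsto\bar\xi_j/z_j'$, which fixes the spin generators. Then $Tp_r=p_{r+1}$.

The product $Y=\cdots p_{-2}p_{-1}p_0$ converges when all $|z_a|>|z'_b|$. We claim that

$$TY=Yp_1,\qquad \delta Y=YQ,\tag{10}$$

where $Q$ is regular on admissible pairs and each of its monomials contains charge generators.

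The first equation is clear. It determines the coefficients of $Y$ recursively, so $Y$ continues to a rational kernel.

For the second, (9) gives

$$\delta Y=\sum_{\mathsf c\subset(-\infty,0]}\big[(\mathsf H\Psi)(\mathsf c)\,\bar\Psi(\mathsf c)-\Psi(\mathsf c)\,(\mathsf H\bar\Psi)(\mathsf c)\big].$$

As $\mathsf H$ is symmetric, only hops between sites 0 and 1 survive. Their matrix elements do not depend on the sites $r<0$. The sum over those sites therefore factors out on the left as $Yp_0^{-1}$. What remains is a finite sum of products of fields at sites 0 and 1. This proves (10).

**Lemma 3.** *$Z=Z_{\rm sp}Y$ has the residue property, with $\rho(z)=z$ and $\rho(\lambda)=-2i\gamma$.*

*Proof.* Let $\Omega$ be the leading coefficient of a pole of $Y$ along an irreducible hypersurface $\mathcal H$. It satisfies (10) and has no term free of charge generators. Take a monomial of $\Omega$ with the fewest charge generators, say $\xi_I\bar\xi_J$ with $|I|=|J|\ge1$. By (10), on $\mathcal H$,

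$$\prod_Iz_a=\prod_Jz'_b,\qquad\sum_I(z_a+z_a^{-1})=\sum_J(z'_b+z_b'^{-1}).$$

The first equation defines an irreducible hypersurface. If $|I|\geq2$, the second fails on it: send one $z_a$ to $\infty$ and another to $0$, keeping their product fixed. So $|I|=1$ and $\mathcal H=\{z_a=z'_b\}$.

Put $e=\xi_a\bar\xi_b$. A geometric series shows that the terms of $Y$ with charge part $e$ sum to

$$\frac{z_a}{z_a-z'_b}\big(1+f(s_a)\bar f(s'_b)\big)e.$$

So the pole is simple, and we take $\Omega$ to be its residue.

On $\mathcal H$ the element $P^{s_a}e$ is fixed by $T$ and killed by $\delta$. Thus $\Omega-z_aP^{s_a}eY^\circ$ satisfies (10) and has no monomial with $|I|\le1$. By the same argument it vanishes. Using (7), the residue of $Z$ is

$$z_aZ_{\rm sp}P^{s_a}eY^\circ=z_a\,\sigma_{s_a}(Z_{\rm sp})\,eY^\circ=z_a\,eZ^\circ.$$

Along $\lambda_l=\lambda'_m$ the factor $Y$ is regular, so (4) is inherited from $Z_{\rm sp}$. ∎

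### 3.4. Conclusion

Let $\tilde\psi_y$ be the wave function built from the barred fields. Since $\sigma_\alpha Z=Z_{\rm sp}T^LY$, we have $P^\alpha=p_1\cdots p_L$. Therefore

$$\sum_{r,\nu}\tilde\psi_y\,\psi_x=N!\,A(\lambda)\bar A(\lambda')\;\tau P^\alpha(x,y).$$

By Proposition 1 this pairing vanishes for different admissible solutions. For equal solutions, use $z\partial_z=-i\partial_k$ and $\mathcal G=-i\,\partial\log\Phi/\partial(k,\lambda)$ to get

$$\sum_{r,\nu}\tilde\psi_t\,\psi_t=N!\,(2\gamma)^M\prod_{l<m}\Big(1+\frac{4\gamma^2}{(\lambda_l-\lambda_m)^2}\Big)\det\mathcal G.\tag{11}$$

Conjugating all $k_j$ and $\lambda_l$ turns $t$ into an admissible solution $t^*$, and $\overline{\psi_t}=\tilde\psi_{t^*}$.

If $t^*$ is a permutation of $t$, then $\tilde\psi_{t^*}=(-1)^{M'}\tilde\psi_t$, because $\tilde\psi$ is antisymmetric in the $k_j$ and symmetric in the $\lambda_l$. Then (11) is the stated norm formula.

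Otherwise $\sum|\psi_t|^2=0$. So $\psi_t=0$, and (11) forces $\det\mathcal G=0$.

Only self-conjugate solutions give non-zero wave functions, so Hermitian orthogonality follows from the vanishing of the pairing. ∎

## 4. Proof of Theorem B

### 4.1. Standard facts

Let $\mathcal U^\pm$ be generated by the Drinfeld generators $x^\pm_{i,k}$, and $\mathcal U^0$ by the Cartan currents. Write $V(u)$ for the spectral shift of $V$. "Series" means a power series in $u^{-1}$ for Yangians and in $u$ for loop algebras.

Facts F1–F3 are in [GTW, GT] for Yangians. For loop algebras see [Da, FH, KS]; we move the factor $q^{-t_\infty}$ to the middle, where it absorbs the Cartan factors of the root vectors. For F4 and F5 see [Kn, FR, FM, MY, HZ, Ch, GW].

**F1.** The series $\mathcal R(u)$, shifted by $u$ in its first leg, conjugates $\Delta$ to $\Delta^{\rm op}$. It satisfies $(\Delta\otimes1)\mathcal R=\mathcal R_{13}\mathcal R_{23}$ and $(1\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12}$, and is invariant under simultaneous shifts. On two irreducible modules, hence on two chains, it becomes rational in $u$ when normalized to fix the highest vector. We call the normalized matrix $R$.

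**F2.** We have $\mathcal R=\mathcal R^+\mathcal R^0\mathcal R^-$. Here $\mathcal R^\pm$ has total weight zero, coefficients in $\mathcal U^\pm\otimes\mathcal U^\mp$, and component 1 in biweight $(0,0)$. Its component for the $i$-th simple root is

$$\hbar\sum_{k,l\ge0}\frac{\partial_u^k(u^{-l-1})}{k!}\,x^\pm_{i,k}\otimes x^\mp_{i,l},\qquad\text{respectively}\qquad(q^{-d_i}-q^{d_i})\sum_ku^k\,x^\pm_{i,k}\otimes x^\mp_{i,-k}.$$

In the last sum $k\ge0$ for $\mathcal R^+$ and $k\ge1$ for $\mathcal R^-$.

**F3.** The factor $\mathcal R^0$ acts through $\mathcal U^0\otimes\mathcal U^0$. Its eigenvalues satisfy, with $A_t:=S(\cdot,t)$,

$$r_u(mA_t,m')=r_u(m,m')\,m'(t\oplus u),\qquad r_u(m,m'A_t)=r_u(m,m')/m(t\ominus u).$$

**F4.** The $A_t$ are multiplicatively independent. The generator $x^\pm_{i,k}$ maps $X_m$ into the sum of the $X_{mA_t^{\pm1}}$ with $t$ of colour $i$. Between two such spaces of dimension one, its block is $t^k$ times that of $x^\pm_{i,0}$. The coproduct of a Cartan current $h$ is $h\otimes h$ plus terms that lower the weight of the first factor and raise that of the second.

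**F5.** For $t$ of colour $i$ there is a fundamental module $W(t)$, with $W(t)(u)=W(t\oplus u)$. Its highest ℓ-weight $m_t$ is 1 on the other colours, and on colour $i$ it is

$$\frac{x-t+\hbar d_i}{x-t},\qquad\text{respectively}\qquad\frac{q^{d_i}x-q^{-d_i}t}{x-t}.$$

Its top two weight spaces are lines $\mathbb Cw_0$ and $\mathbb Cw_1$, of ℓ-weights $m_t$ and $m_tA_t^{-1}$. Every other ℓ-weight is $m_t$ times at least two factors $A_{t'}^{-1}$, with $t'\ominus t$ in a fixed finite set. A tensor product of generically shifted irreducible modules is irreducible, so up to isomorphism it does not depend on the order.

### 4.2. The Bethe vectors

For generic $t\in\Gamma^n$ let $W=W(t_1)\otimes\dots\otimes W(t_n)$. Denote its highest vector by $\eta_\varnothing$, the dual covector by $\omega$, and the highest ℓ-weight by $m_\varnothing$. By F4 and F5, each $m_I=m_\varnothing\prod_{a\in I}A_{t_a}^{-1}$ has multiplicity one.

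Let $\mathcal M=\bigoplus_IW_{m_I}$, and let $\mathcal N$ be the sum of the other ℓ-weight spaces. By F4, $\mathcal M$ is stable under $\mathcal U^0$ and $\mathcal U^+$, while $\mathcal N$ is stable under $\mathcal U^0$ and $\mathcal U^-$. On $\mathcal M$ and on $W/\mathcal N$ respectively,

$$x^+_{i,k}=\sum_{a\text{ of colour }i}t_a^k\,\theta_a,\qquad x^-_{i,k}=\sum_{a\text{ of colour }i}t_a^k\,\bar\theta_a,$$

where $\theta_a$ removes $a$ from $I$ and $\bar\theta_a$ adds it.

The quadratic Drinfeld relations become exactly (2). For equal colours one separates the independent sequences $t_a^kt_b^l$ and $t_b^kt_a^l$. Since $W$ is irreducible, $\theta_1\cdots\theta_n\neq0$ and $\bar\theta_1\cdots\bar\theta_n\neq0$. So $\mathcal M$ and $W/\mathcal N$ are free of rank one over $\mathcal A(t)$ and $\bar{\mathcal A}(t)$.

The displayed formulas thus define homomorphisms $\varphi_t:\mathcal U^+\to\mathcal A(t)$ and $\bar\varphi_t:\mathcal U^-\to\bar{\mathcal A}(t)$. Their coefficients are regular at all admissible $t$, so they extend there.

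Let $v$ and $v^*$ be the dual highest vector and covector of the chain $V$, and $\pi_V$ its representation. Define $B=B^V$ and $C=C^V$ by the expansions

$$B(t\oplus u)=\tau\,(\varphi_t\otimes\pi_V)(\mathcal R^+(u))\,v,\qquad \alpha_V(t\oplus u)\,C(t\oplus u)=\tau\,v^*(\bar\varphi_t\otimes\pi_V)(\mathcal R^-(u)).\tag{12}$$

Put $\mathbf B^V=\sum_I\theta_IB(t_I)$ and $\mathbf C^V=\sum_I\bar\theta_IC(t_I)$. Let $D$ act on $W_{m_I}$ by $\alpha_V(t_I)^{-1}$, so that conjugation by $D$ is $\sigma_V$.

We have $\mathcal R^-(w\otimes v)=w\otimes v$ and $(1\otimes v^*)\mathcal R^+=1\otimes v^*$. So F2 and F3 give

$$R_{WV}(w\otimes v)=\mathbf B^VDw\quad(w\in\mathcal M),\qquad (1\otimes v^*)R_{WV}=\mathbf C^VD\quad\text{on }W/\mathcal N.\tag{13}$$

At first these are identities of series, after the shift $t\mapsto t\oplus u$.

Let $\eta$ and $\eta^*$ be the vector and covector of ℓ-weight $m_{\{1,\dots,n\}}$, normalized by $\omega(\theta_1\cdots\theta_n\eta)=\eta^*(\bar\theta_1\cdots\bar\theta_n\eta_\varnothing)=1$. They solve linear systems with rational coefficients, so they are rational in $t$. They are invariant under $t\mapsto t\oplus u$. By (13),

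$$B(t)=\alpha_V(t)\,(\omega\otimes1)R_{WV}(\eta\otimes v),\qquad C(t)=(\eta^*\otimes v^*)R_{WV}(\eta_\varnothing\otimes\,\cdot\,).\tag{14}$$

Thus (12) defines rational functions, and (13) holds for generic $t$. From $R_{W,V\otimes V'}=R_{WV'}R_{WV}$ we get

$$\mathbf B^{V\otimes V'}=\mathbf B^{V'}\sigma_{V'}(\mathbf B^V),\qquad\mathbf C^{V\otimes V'}=\mathbf C^{V'}\sigma_{V'}(\mathbf C^V).\tag{15}$$

For single points $x,y$ of colour $i$, F2 and the relation for $[x^+_{i,k},x^-_{i,l}]$ give

$$\alpha_V(y)\,C(y)B(x)=\rho(y)\,\frac{\alpha_V(x)-\alpha_V(y)}{x-y}.\tag{16}$$

### 4.3. Regularity

First let $n=1$. If $V$ is irreducible, the vectors $B(x)$ span the weight space one simple root below $v$, and the covectors $C(y)$ span its dual. (In a finite-dimensional module, the modes occurring in F2 span all modes.) By (16), $B$ and $\alpha_VC$ have poles only at poles of $\alpha_V$. Formula (15) extends the required regularity to chains.

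For general $n$, the matrix $R_{WV}=R_{W(t_1)V}\cdots R_{W(t_n)V}$ has poles only on hyperplanes $t_a=\text{const}$. Choose $p(t)=\prod_ap_a(t_a)$ so that $p(t)\alpha_V(t)R_{WV}$ is polynomial.

By (14) and the invariance of $\eta$, the function $(pB)(t\oplus u)$ is a polynomial in $u$. By (12), each of its coefficients is regular at admissible $t$. Hence $pB$ is regular there. So, on admissible tuples, $B$ has poles only on hyperplanes $t_a=c$.

Suppose $c$ is not a zero or pole of any $\alpha_{V_j}$. Relabelling multiplies $B$ by a product of values of $S$, so we may take $a=n$. Being shift invariant, $\eta$ has no pole along $t_n=c$. By the triangularity in F4,

$$\eta\in W(t_1)\otimes\dots\otimes W(t_{n-1})\otimes\langle w_0,w_1\rangle .$$

The factor $R_{W(t_n)V}$ acts first in (14). It is regular at $c$ on $\langle w_0,w_1\rangle\otimes v$, by (13) and the case $n=1$. So $B$ has no pole along $t_n=c$.

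The same proof applies to $\alpha_V(t)C(t)$, with $a=1$ and $\eta^*\in\langle w_0^*,w_1^*\rangle\otimes W(t_2)^*\otimes\dots\otimes W(t_n)^*$.

### 4.4. The eigenvector property

For generic $t$, F1 gives the identity of series

$$\mathcal R_{XW}\mathcal R_{XV}R_{WV}=R_{WV}\mathcal R_{XV}\mathcal R_{XW}.\tag{17}$$

Put $\mathbf E=(\pi_X\otimes\varphi_t)\mathcal R^-$. Let $K_\varnothing$, $K_\eta$, $K_v$ be the operators on $X$ obtained from $\mathcal R^0$ by evaluating its second leg on $\eta_\varnothing$, $\eta$, $v$.

Apply (17) to $w\otimes v$ with $w\in\mathcal M$, and then apply $\omega$. Since $\omega\mathcal R^+_{XW}=\omega$, the left side is $K_\varnothing\,\omega(\mathbf E\,\mathcal R_{XV}\mathbf BDw)$. The right side is $\Upsilon(\mathbf Ew)$, where

$$\Upsilon(w)=\omega\,R_{WV}\,\mathcal R^+_{XV}\mathcal R^0_{XV}\,\mathcal R^+_{XW}\mathcal R^0_{XW}\,(w\otimes v).$$

The pairing $(g,w)\mapsto\omega(gw)$ on $\mathcal A\times\mathcal M$ is perfect. So $\Upsilon(w)=K_\varnothing\,\omega(\mathbf YDw)$ for a unique series $\mathbf Y$ with coefficients in $\operatorname{End}X\otimes\mathcal A\otimes V$, and

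$$\mathcal R_{XV}\mathbf B=\mathbf E^{-1}\,\mathbf Y\,\sigma_V(\mathbf E).\tag{18}$$

The operator $\Upsilon(w)$ never lowers weights in $X$. Its weight-preserving part is obtained by omitting both factors $\mathcal R^+$. Taking $w=\eta$ and using F3, we find

$$\operatorname{tr}_X\tau(\kappa\mathbf Y)=\operatorname{tr}_X(\kappa K_\varnothing^{-1}K_vK_\eta)\,B(t)=\Lambda B(t).\tag{19}$$

By (18) and §4.3, the coefficients of $\mathbf Y$ are regular at all $V$-admissible $t$. So (18) and (19) hold there.

Now let $t$ be on shell. Because $\mathcal R^-$ has weight zero, $\kappa^{-1}\sigma_V(\mathbf E)\kappa=\sigma_\alpha(\mathbf E)$. Cyclicity of the trace and (3) give

$$\mathcal T_XB(t)=\operatorname{tr}_X\tau\big(\mathbf E^{-1}\mathbf Y\kappa\,\sigma_\alpha(\mathbf E)\big)=\operatorname{tr}_X\tau(\mathbf Y\kappa)=\Lambda B(t).$$

For the covector, apply (17) to $\eta_\varnothing$, apply $v^*$, and reduce modulo $\mathcal N$. With $\mathbf F=(\pi_X\otimes\bar\varphi_t)\mathcal R^+$ this gives $\mathbf C\,\mathcal R_{XV}=\mathbf F\,\bar{\mathbf Y}\sigma_V(\mathbf F^{-1})$, where $\bar{\mathbf Y}$ is defined by

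$$\bar{\mathbf Y}K_\varnothing\eta_\varnothing\equiv v^*\,\mathcal R^0_{XW}\mathcal R^-_{XW}\mathcal R^0_{XV}\mathcal R^-_{XV}R_{WV}\,\eta_\varnothing\pmod{\mathcal N}.$$

This never raises weights in $X$, and the weight-preserving part of $\tau\bar{\mathbf Y}$ is $K_\eta K_vK_\varnothing^{-1}C(t)$. The same trace computation gives $C(t)\mathcal T_X=\Lambda C(t)$. This proves part 1.

### 4.5. The norm

Put $P^V(x,y)=\langle\mathbf C^V(y),\mathbf B^V(x)\rangle\in\mathcal D(x,y)$. This is a kernel with $\tau P^V=C(y)B(x)$. By (15),

$$P^{V\otimes V'}=P^{V'}\sigma_{V'}(P^V).\tag{20}$$

We check the hypotheses of Proposition 2 for the family of irreducible modules.

**(a)** For generic $c$, F5 gives an isomorphism $V(c)\otimes V'\cong V'\otimes V(c)$ preserving highest vectors. By (12) the two chains have the same kernel. Since $P^{V(c)}(x,y)=P^V(x\ominus c,y\ominus c)$, the resulting identity is rational in $c$ and specializes to the trivial shift. With (20), this is (a).

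**(b)** Take $V=W(c)$ with $c$ generic of colour $i$. Its data are regular at $(x,y)$ by §4.3. Suppose $m_c(x_I)=m_c(y_J)$ for all such $c$. Consider the function $c\mapsto\prod_I(x_a-c)/\prod_J(y_b-c)$, with products over colour $i$. Its divisor in $\mathbb G$ is invariant under a shift of infinite order, so it is zero. If this holds for every colour, then $x_I=y_J$.

**(c)** This is (16).

So $P^V=Z^{-1}\sigma_V(Z)$ for irreducible $V$, where $Z$ has the residue property. By (20), the same holds for all chains. Each monomial of $Z$ has equally many $\theta$'s and $\bar\theta$'s of each colour, so the constants $\kappa_i$ cancel and $\sigma_V(Z)=\sigma_\alpha(Z)$.

Proposition 1 now gives parts 2 and 3. Tuples of different lengths are orthogonal by weight. ∎
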